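\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\def\Pr{\mathbb{P}}

\begin{document}

\title[Pebbling in High Dimension]{Graham's Pebbling Conjecture in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pebbling move takes two pebbles from a vertex of a graph and puts one on a neighbour. The pebbling number $\pi(G)$ is the least number of pebbles that can reach any chosen vertex, however they are initially placed. Graham conjectured that $\pi$ is submultiplicative under Cartesian products.

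We prove Graham's inequality for every product of sufficiently many connected graphs of bounded order, with no assumption on the structure of the factors. In particular, $\pi(G^d)\le\pi(G)^d$ for every connected graph $G$ and all large $d$, and all high powers of a Class~0 graph, such as the Lemke graph, are Class~0. The proof gives a stronger bound, in which the pebbling number of each factor is replaced by a quantity computed from the sizes of its balls.

We also determine the order of magnitude of $\pi(G^d)$ for every $G$. These results extend Chung's theorem on hypercubes and improve a bound of Asplund, Hurlbert, and Kenter.
\end{abstract}

\keywords{pebbling, Graham's conjecture, Cartesian product, Class 0}

\maketitle

\section{History and Fundamentals}

Graph pebbling first appeared in print in a paper of Chung~\cite{Chung}. Following an idea of Lagarias and Saks, she used it to prove a zero-sum theorem of Lemke and Kleitman. The graphs needed for that application are products of paths, and the behaviour of pebbling under products has been central to the subject ever since; see \cite{HK} for a survey.

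Let $G$ be a finite connected graph with $|G|\ge2$ vertices. A \emph{configuration} $C$ places $C(v)$ pebbles on each vertex $v$, and $|C|$ is the total number of pebbles. A \emph{move} removes two pebbles from a vertex and adds one to a neighbour. We say that $C$ is \emph{$r$-solvable} if some sequence of moves puts a pebble on the vertex $r$. The \emph{pebbling number} $\pi(G)$ is the least $t$ such that every configuration of $t$ pebbles is $r$-solvable for every $r$.

It is easy to see that $\pi(G)\ge\max\{|G|,2^{\diam G}\}$, and $G$ is called \emph{Class~0} if $\pi(G)=|G|$. Chung proved that $\pi(G)=2^{\diam G}$ when $G$ is a hypercube or any other Cartesian product of paths. She also recorded the following conjecture of Graham.

\begin{conj}\label{graham}
For all connected graphs $G$ and $H$, we have $\pi(G\cp H)\le\pi(G)\pi(H)$.
\end{conj}

The inequality has been verified for products of trees~\cite{Moews}, products of cycles~\cite{Hers}, graphs of large minimum degree~\cite{CH}, and the product of a graph with a sufficiently large complete graph~\cite{Plean}. Each of these results asks for special structure in at least one factor.

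For arbitrary factors, Asplund, Hurlbert, and Kenter~\cite{AHK} proved that $\pi(G\cp H)\le(\pi(G)+|G|)\pi(H)$. They deduced that the $d$th Cartesian power satisfies $\pi(G^d)<(\pi(G)+|G|)^d$, and they singled out the question of whether products of Class~0 graphs are Class~0. The standard test case is the Lemke graph, a Class~0 graph on eight vertices to which Chung's induction does not apply. Its square has been the subject of extensive computation \cite{Hurl,KSW,PWY}.

\section{Results}

Bushaw and Kettle~\cite{BK} determined the threshold for random pebbling on grids, and showed that the analogue of Conjecture~\ref{graham} for thresholds is false. Their counterexample is obtained by taking ever higher powers of a fixed graph. We show that pebbling numbers behave in the opposite way: Graham's inequality always holds once there are enough factors.

In fact, very little information about each factor is needed. Write $\Gamma(v,h)$ for the set of vertices within distance $h$ of $v$. For vertices $u,r$ at distance $\ell\ge1$ and an integer $0\le a<\ell$, the balls $\Gamma(u,a)$ and $\Gamma(r,\ell-1-a)$ are disjoint. Let $Y(u,r,a)$ be the set of vertices in neither ball, and define the \emph{ball bound}
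\[
\beta(G)=\max_{u,r,a}\left(2^{\dist(u,r)}+|Y(u,r,a)|\right).
\]
This can be computed in polynomial time. It is a lower bound for $\pi(G)$, and may be strictly smaller: for example, $\beta(C_7)=9$ and $\pi(C_7)=11$.

\begin{thm}\label{main}
For every $m$ there is a $d_0$ with the following property. If $d\ge d_0$ and $G_1,\dots,G_d$ are connected graphs with $2\le|G_i|\le m$, then
\[
\pi(G_1\cp\cdots\cp G_d)\le\prod_{i=1}^d\beta(G_i)\le\prod_{i=1}^d\pi(G_i).
\]
\end{thm}

The theorem says nothing about a product of just two graphs. It does show that any two graphs satisfy the inequality after they are multiplied by a large hypercube $Q_d$.

\begin{cor}\label{cor}
Let $G$ and $H$ be connected graphs, and let $d$ be sufficiently large. Then
\[
\pi(G^d)\le\pi(G)^d\qquad\text{and}\qquad\pi(G\cp H\cp Q_d)\le\pi(G)\pi(H)\pi(Q_d).
\]
If $G$ is Class~0, or has diameter two and minimum degree at least two, then $G^d$ is Class~0.
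\end{cor}

For the last statement, note that $\beta(G)=|G|$ in both cases. In particular, the $d$th power of the Lemke graph has pebbling number exactly $8^d$ for all large $d$. For general powers we obtain the following.

\begin{thm}\label{powers}
Let $G$ be a connected graph with $n\ge2$ vertices and diameter $D$. Then $\pi(G^d)=\Theta\big(\max\{n,2^D\}^d\big)$ as $d\to\infty$. Moreover:
\begin{enumerate}
\item if $n>2^D$, then $\pi(G^d)=(1+o(1))n^d$;
\item if $n<2^D$, then $\pi(G^d)=2^{Dd}$ for all large $d$ if and only if, whenever $\dist(u,r)=D$, every vertex of $G$ lies on a shortest path from $u$ to $r$.
\end{enumerate}
\end{thm}

The exponential growth rate here is not hard to find. The difficulty in both theorems is that there may be no room at all, as when every factor is Class~0.

The proof of Theorem~\ref{main} has two cases. When few vertices are empty, the occupied vertices form a network along which pebbles travel without loss, and the ball bound says that we can afford to enter and leave this network. Otherwise there are many surplus pebbles, and they can be gathered on the target unless nearly all of them sit close to its antipode. In that event, the remaining pebbles lower the cost of the journey by enough to make up the shortfall.

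Our basic tool is the weight function condition for solvability, which appears for grids in \cite{BK} and for subtrees in Hurlbert's Weight Function Lemma~\cite{Hurl}. We also use Valiant's idea~\cite{Val} of routing through a random vertex. We collect the tools in the next section, and treat the two cases in the sections after it.

\section{The Ball Bound and Weight Functions}

From now on $m\ge2$ is fixed, $d$ is large in terms of $m$, and
\[
s=\lceil d^{1/100}\rceil .
\]
Logarithms are to base $2$, and implicit constants depend only on $m$. A \emph{product} is a Cartesian product of at most $d$ connected graphs $G_i$, each with between $2$ and $m$ vertices. All distances in a product are less than $dm$.

For a set $I$ of coordinates, $G_I$ is the product of the corresponding factors and $N_I=|G_I|$. We write $v_I$ for the projection of $v$ to $G_I$, and $\Gamma_I(v,h)$ for the ball about $v_I$ in $G_I$. Subscripts such as $\le i$ and $>i$ denote the obvious sets of coordinates. An \emph{$I$-layer} consists of all vertices with a prescribed value of $v_I$. The eccentricity of $v$ is $\ecc(v)$.

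A vertex is \emph{empty} if it has no pebble, and \emph{occupied} otherwise. All but one of the pebbles on an occupied vertex are \emph{spare}, and $e(C)$ is the number of spare pebbles. A move never increases $e(C)$.

Each pebble produced by a sequence of moves is \emph{made from} a set of initial pebbles. If these travel at most $h$ steps, there are at most $2^h$ of them. A move is \emph{greedy} if it goes one step closer to the target $r$. If a pebble on $r$ is made by greedy moves from a configuration $X$, using all of it, then
\begin{equation}\label{kraft}
\sum_vX(v)2^{-\dist(v,r)}=1 .
\end{equation}

We begin with the basic properties of $\beta$. The configuration in the proof is of a kind commonly used for lower bounds.

\begin{lem}\label{ball}
We have $\max\{|G|,2^{\diam G}\}\le\beta(G)\le\min\{\pi(G),2^{|G|}\}$. If $\beta(G)=2^{\dist(u,r)}$, then $\dist(u,v)+\dist(v,r)=\dist(u,r)$ for every vertex $v$.
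\end{lem}

\begin{proof}
The lower bounds come from $\ell=1$ and $\ell=\diam G$, and clearly $\beta(G)\le2^{|G|-1}+|G|\le2^{|G|}$.

Now place $2^\ell-1$ pebbles on $u$ and one on each vertex of $Y=Y(u,r,a)$. Let $\psi(v)$ equal $\dist(u,v)$ on $\Gamma(u,a)$, equal $a+1$ on $Y$, and equal $\ell-\dist(v,r)$ on $\Gamma(r,\ell-1-a)$. For each edge $vv'$ we have $\psi(v')\le\psi(v)+1$, and $\psi(v')\le\psi(v)$ if $v\in Y$. By induction, any pebble appearing on a vertex $v$, other than an initial pebble of $Y$, is made from at least $2^{\psi(v)}$ pebbles of $u$. Indeed, a move from $v\notin Y$ uses two such pebbles, and a move from $v\in Y$ uses at least one. Since $\psi(r)=\ell$, the configuration is not $r$-solvable, and so $\pi(G)\ge2^\ell+|Y|$.

Finally, suppose that $\beta(G)=2^\ell$ with $\ell=\dist(u,r)$, so that $\ell=\diam G$. If $\dist(u,v)+\dist(v,r)>\ell$, then $v\in Y(u,r,\dist(u,v)-1)$, which gives $\beta(G)>2^\ell$.
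\end{proof}

Call $G$ \emph{thick} if $\beta(G)=|G|$. This means that
\begin{equation}\label{thick}
|\Gamma(u,a)|+|\Gamma(r,\ell-1-a)|\ge2^\ell\qquad\text{whenever }0\le a<\ell=\dist(u,r).
\end{equation}
Taking $a=\ell-1$ shows that $|\Gamma(u,h)|\ge2^h$ for each integer $0\le h\le\ecc(u)$. The same then holds in any product $H$ of thick graphs, as we may divide $h$ among the coordinates. Hence, for integers $g\ge h\ge0$,
\begin{align}
|\Gamma(u,h)|&\ge\min\{2^h,|H|\},\label{growth}\\
|\Gamma(u,g)|&\ge2^h\,|\Gamma_{>i}(u,g-h)|\qquad\text{if }h\le\ecc(u_{\le i}).\label{split}
\end{align}

We need a version of \eqref{thick} that passes to products. Given $u$ and $r$, a \emph{pairing of length $h$} is a set of pairs $(x,y)$ with $\dist(u,x)+\dist(y,r)\le h$, in which the first entries are distinct and the second entries are distinct. Put $c=2^{-3m}$.

\begin{lem}\label{pairing}
Let $u,r$ be vertices at distance $\ell$ in a product $H$ of thick graphs. For every real $h$ with $0\le h\le\ell+c(\log|H|-\ell)$, there is a pairing of length $h$ and size at least $2^{h-2m}$.
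\end{lem}

\begin{proof}
We first show that a single thick graph has a pairing of length $\ell$ and size $M=2^\ell$. List the $M$ vertices nearest to $u$, at distances $a_1\le\dots\le a_M$, and the $M$ vertices nearest to $r$, at distances $b_1\le\dots\le b_M$. By \eqref{growth}, all these distances are at most $\ell$. Suppose that $a_j+b_{M+1-j}>\ell$. Then $a=a_j-1$ satisfies $0\le a<\ell$, and the two balls in \eqref{thick} have sizes at most $j-1$ and $M-j$, a contradiction. So we may pair the first list with the reverse of the second.

Now let $\ell_i=\dist(u_i,r_i)$, and fix such a pairing in each factor. Under products of pairings, lengths add and sizes multiply. If $h\le\ell$, use the fixed pairings on the longest initial segment of coordinates with $\sum\ell_i\le h$, and the single pair $(u_i,r_i)$ elsewhere. This gives size at least $2^{h-m}$.

If $h>\ell$, let $k=\lfloor(h-\ell)/2m\rfloor$, and let $\theta$ be the number of factors with $|G_i|>2^{\ell_i}$. Since $\log|H|-\ell\le\theta m$, we have $\theta\ge2^{3m}k$, and so $\binom\theta k\ge2^{3mk}$. In each of these $\theta$ factors choose an extra pair, whose first and second entries are not already used as first and second entries. For each set of $k$ such factors, use the extra pairs there and the fixed pairings elsewhere. The union is a pairing of length $\ell+2mk\le h$ and size at least $\binom\theta k2^{\ell-mk}\ge2^{h-2m}$.
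\end{proof}

Next we recall the weight function condition \cite{BK,Hurl} in the form that we need.

\begin{lem}\label{wfl}
Let $\T$ be a subtree rooted at $x$, with positive weights $w$ such that each parent has at least twice the weight of each of its children. Then moves along $\T$ towards $x$ can bring the number of pebbles on $x$ to at least
\[
1+\frac1{w(x)}\sum_{v\in\T}w(v)\big(C(v)-1\big).
\]
\end{lem}

\begin{proof}
No such move decreases the sum. When none is possible, every term other than that of $x$ is at most zero.
\end{proof}

For each vertex of each factor, fix a breadth-first tree rooted there. The \emph{canonical path} from $u$ to $x$ in a product corrects the coordinates in increasing order, following the trees rooted at the $x_i$. It is a shortest path, and the canonical paths from a set $S$ to $x$ form a tree $\T(S,x)$.

The \emph{stage} of a vertex $v$ is the first coordinate $i$ in which it differs from $x$; the stage of $x$ is the last coordinate. If $v$ has stage $i$ and lies on the path from $u$, then
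\begin{equation}\label{stage}
v_{<i}=x_{<i}\qquad\text{and}\qquad v_{>i}=u_{>i}.
\end{equation}
In particular, at most $m$ vertices of stage $i$ have a given value of $v_{>i}$.

Let $\hgt(v)$ be the largest value of $\dist(u,v)$ over those $u\in S$ whose path contains $v$. The \emph{loss} of $\T(S,x)$ is $\sum_{v\ne x}2^{\hgt(v)}$. Applying Lemma~\ref{wfl} with $w=2^{\hgt}$ gives the following.

\begin{cor}\label{collapse}
If $X$ is a configuration supported on $S\subseteq\Gamma(x,\lambda)$, then moves along $\T(S,x)$ can bring at least $(|X|-\mathrm{loss})/2^\lambda$ pebbles to $x$.
\end{cor}

This is useful only when spare pebbles greatly outnumber empty vertices. The next lemma arranges that by passing to a layer. For a function $\mu$ on vertices, we write $\mu(S)=\sum_{v\in S}\mu(v)$.

\begin{lem}\label{boost}
Let $C$ be a configuration on a product $H$. Let $\mu$ be a positive function on its vertices, with $\mu\ge1$ on empty vertices, and suppose that $e(C)\ge\rho\mu(H)$. Let $I_1,\dots,I_k$ be disjoint sets of coordinates, with union $I$.

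Allow either all moves or only greedy moves. Suppose that from each vertex with a spare pebble there are allowed moves in at least $t$ coordinates of each $I_j$, where $t\ge\max\{4,4/\rho\}$. Then allowed moves can produce a configuration $C'\ge C$ on some $I$-layer $\Lambda$ with
\[
e(C')\ge(t/4)^k\rho\,\mu(\Lambda).
\]
Each pebble of $C'$ is made from at most $2^k$ pebbles of $C$. Each spare pebble of $C'$ agrees outside $I$ with a spare pebble of $C$.
\end{lem}

\begin{proof}
By induction it suffices to treat $k=1$. For each $I$-layer $\Lambda$, form $C_\Lambda$ by making as many allowed moves into $\Lambda$ as possible. A vertex $v$ with spare pebbles sends $\lfloor C(v)/2\rfloor\ge(C(v)-1)/2$ pebbles to each of at least $t$ layers. Every arriving pebble is spare, except the first to reach an empty vertex. Hence
\[
\sum_\Lambda e(C_\Lambda)\ge\frac t2e(C)-\mu(H)\ge\frac t4\rho\sum_\Lambda\mu(\Lambda),
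\]
and some layer is as required.
\end{proof}

Our last tool moves pebbles out of a set $W$ cheaply. It comes from averaging Lemma~\ref{wfl} over all targets outside $W$.

\begin{lem}\label{escape}
Let $H$ be a product of thick graphs, $W$ a set of vertices, and $g\ge0$ an integer. Let $U$ be the set of vertices $u$ for which at least half of $\Gamma(u,g)$ lies outside $W$. Suppose that $C$ has $z$ empty vertices and more than $2d^2m^2z$ spare pebbles on $U$. Then at most $2^{g+1}$ pebbles of $C$ suffice to put two pebbles on some vertex outside $W$.
\end{lem}

\begin{proof}
For each $x$, give the vertices of $\T(\Gamma(x,g),x)$ the weights
\[
w_x(v)=\max_u\frac{2^{\dist(u,v)}}{|\Gamma(u,g)|},
\]
where $u$ ranges over the vertices of $\Gamma(x,g)$ whose path to $x$ contains $v$. Put $w_x=0$ off this tree. These weights satisfy the hypothesis of Lemma~\ref{wfl}. Also $\sum_{x\notin W}w_x(u)\ge1/2$ for every $u\in U$.

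We claim that $\sum_xw_x(v)\le d^2m^2$ for every $v$. Classify the targets $x$ by the stage $i$ of $v$ and by $h=\dist(u,v)$, where $u$ attains the maximum. There are at most $d^2m$ classes. By \eqref{stage} and \eqref{split}, we have $w_x(v)\le1/|\Gamma_{>i}(v,g-h)|$. Moreover $x_{<i}=v_{<i}$ and $\dist(v,x)\le g-h$, so the class has at most $m|\Gamma_{>i}(v,g-h)|$ members. This proves the claim.

It follows that $\sum_{x\notin W}\sum_vw_x(v)(C(v)-1)>0$. By Lemma~\ref{wfl}, some $x\notin W$ can be given two pebbles by moves along a tree of depth at most $g$.
\end{proof}

\section{The Case of Few Empty Vertices}

In this section we prove the following statement.

\begin{prop}\label{few}
Let $G$ be a product of $d$ thick graphs, and let $N=|G|$. A configuration of $N$ pebbles with at most $2^{-s^2}N$ empty vertices is $r$-solvable for every $r$.
\end{prop}

\begin{proof}
Suppose that $C$ is such a configuration, has $z$ empty vertices, and is not $r$-solvable. Then $e(C)=z\ge1$. Two pebbles at the start of a path can be passed along it if its other vertices are occupied, leaving two pebbles on its last vertex. Connectivity is superadditive under Cartesian products~\cite{Sab}, so $G$ is $d$-connected. If $z<d$, a vertex with a spare pebble is therefore joined to $r$ by a path whose interior is occupied, and $C$ is $r$-solvable. Thus $z\ge d$.

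Put $k=2000$. Divide the coordinates, in this order, into the pair $\{1,2\}$, a set $B$ with $2dm\le N_B\le2dm^2$, sets $I_1,\dots,I_k$ of size $s$ with union $I$, and the remainder $A$. Only $O(s)$ coordinates lie outside $A$, so
\begin{equation}\label{room}
\log N_A\ge\log z+s^2/2 .
\end{equation}
Let $R=I\cup A$, and write vertices as $(\xi,\eta,x)$ with $\xi\in G_1\cp G_2$, $\eta\in G_B$ and $x\in G_R$. Choose $\xi_0$ so that the layer $\xi=\xi_0$ holds at least $z/m^2$ spare pebbles. Choose a path $\xi_0\xi_1\xi_2$ in $G_1\cp G_2$.

\medskip\noindent\emph{Step 1: transport.}
Call $x\in G_R$ \emph{clean} if every vertex $(\xi,\eta,x)$ is occupied. Let $\zeta$ be a uniformly random vertex of $G_R$. Call $x$ \emph{good} if, with probability at least $3/4$, the canonical path from $x$ to $\zeta$ contains only clean vertices. By \eqref{stage}, each $v\in G_R$ satisfies
\begin{equation}\label{load}
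\sum_x\Pr(v\text{ is on the path from $x$ to }\zeta)\le\sum_{i\in R}|G_i|\le dm .
\end{equation}
At most $z$ vertices are not clean, so at most $4dmz$ are not good.

Let $x_1,\dots,x_q,y_1,\dots,y_q$ be distinct good vertices. Suppose that, for each $j$, we have two pebbles on some vertex $(\xi_0,\eta_j,x_j)$. We claim that these pebbles, with those of $C$ in the layers $\xi_1$ and $\xi_2$, can put two pebbles on every $(\xi_1,r_B,y_j)$ simultaneously.

To see this, take one copy of the clean part of $G_R$ for each $\eta\in G_B$, with capacity one at every vertex. For each $j$, add a unit source joined to all copies of $x_j$ and a unit sink joined to all copies of $y_j$. We send the $j$th unit of flow as follows. Choose a uniformly random copy, and choose $\zeta$ conditioned on the canonical paths from both $x_j$ and $y_j$ being clean, an event of probability at least $1/2$. Then follow a path from $x_j$ to $y_j$ inside their union.

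By \eqref{load}, the load on each vertex is at most $2dm/N_B\le1$. The integrality of maximum flows now gives $q$ disjoint paths, each inside one copy, joining the $x_j$ to the $y_j$ in some order. Place these paths in the layer $\xi_2$. Extend the path starting at $x_j$ back to $(\xi_0,\eta_j,x_j)$ through $\{\xi_1\}\times G_B\times\{x_j\}$. Extend the path ending at $y_j$ on to $(\xi_1,r_B,y_j)$ through $\{\xi_1\}\times G_B\times\{y_j\}$. The resulting paths are disjoint and occupied, which proves the claim.

\medskip\noindent\emph{Step 2: choosing the $y_j$.}
Let $b$ be the least integer such that $\Gamma=\Gamma_A(r,b)$ has at least $z/d$ vertices. By \eqref{room} and \eqref{growth}, $b$ exists, $2^b\le2z/d$, and $|\Gamma|\ge2^b$.

Consider the $s^k$ vertices of $G_I$ obtained from $r_I$ by changing one coordinate $i$ in each $I_j$ to a fixed neighbour of $r_i$. Let $S$ be the set of good vertices of $G_R$ whose $I$-part is one of these and whose $A$-part lies in $\Gamma$. Since $s^k\ge d^{20}$ and $4dmz\le4d^2m|\Gamma|$, we have $|S|\ge s^k|\Gamma|/2$.

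We estimate the loss of $\T(S,r_R)$. The vertices of $S$ have height zero. There are at most $2s^{k-1}|\Gamma|$ other vertices with $v_I\ne r_I$, and they have height at most $k$. A remaining vertex has stage $i\in A$ and height $k+h$ for some $h\ge0$. For given $i$ and $h$ there are at most $m|\Gamma_{>i}(r,b-h)|$ such vertices, and this is at most $m2^{-h}|\Gamma|$ by \eqref{split}, applied in $G_A$. The loss is therefore at most $|S|+2^k(2s^{k-1}+d^2m^2)|\Gamma|$.

By Corollary~\ref{collapse}, two pebbles on each vertex of $S$ can bring at least $s^k|\Gamma|/2^{k+b+2}\ge2^{2m}$ pebbles to $r_R$. The first $2^{2m}$ of these are made from pebbles on vertices $y_1,\dots,y_q\in S$, where
\[
q\le2^{2m+k+b}=O(z/d).
\]
As $(\xi_1,r_B,r_R)$ is within distance $2m$ of $r$, two pebbles on each $(\xi_1,r_B,y_j)$ suffice to reach $r$.

\medskip\noindent\emph{Step 3: finding the $x_j$.}
Set
\[
g=\lfloor\log z-b-\tfrac14\log d\rfloor\ge0 .
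\]
We find $x_1,\dots,x_q$ in turn, each time using at most $2^{g+k+1}$ pebbles of the layer $\xi_0$ to produce two pebbles on a vertex $(\xi_0,\eta_j,x_j)$. By Steps 1 and 2, this will contradict the choice of $C$. The total number of pebbles used is at most $q2^{g+k+1}=O(zd^{-1/4})$. So at each turn the unused pebbles in the layer form a configuration with at least $z/2m^2$ spare pebbles and at most $2z$ empty vertices.

Consider one turn. Let $W\subseteq G_R$ consist of the vertices that are not good, all the $y_j$, and the $x_j$ already found. Then $|W|\le5dmz$. On the layer $\xi_0$ define
\[
\mu(\eta,x)=\mathbf 1[(\xi_0,\eta,x)\text{ is now empty}]+d^{-3}\mathbf 1[x\in W]+\frac z{N_BN_R},
\]
which has total at most $4z$. By averaging, choose $\eta$ so that the corresponding copy of $G_R$ satisfies the hypothesis of Lemma~\ref{boost} with $\rho=1/8m^2$. Apply that lemma with $t=s$ and all moves allowed.

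We obtain a configuration $C'$ on a copy of $G_A$. Let $z'$ be its number of empty vertices, and let $W'$ be the part of this copy lying over $W$. Since $(s/4)^k\rho\ge d^{19}$,
\begin{equation}\label{ratio}
z\ge e(C')\ge d^{16}\left(z'+|W'|+\frac z{N_BN_I}\right).
\end{equation}

We now work in $G_A$, with its coordinates renumbered $1,\dots,d'$. Let $F_j(u)$ be the copy of $G_{\le j}$ through $u$. Let $U_j$ be the set of $u$ such that at least half of the ball of radius $g$ about $u$ in $F_j(u)$ lies outside $W'$. If some $U_j$ holds more than $2d^2m^2z'$ spare pebbles, then Lemma~\ref{escape} applies in one of the copies of $G_{\le j}$, and this completes the turn. We assume that no $U_j$ does, and show that $C$ is $r$-solvable.

By \eqref{ratio}, at least half of the spare pebbles of $C'$ lie outside every $U_j$. Among these, choose a configuration $X$ of pebbles at a common distance $\ell$ from $r_A$, with $|X|\ge e(C')/2dm$. For $u$ in the support of $X$, put $\ell_j=\dist(u_{\le j},r_{\le j})$. Since $\ell$ is fixed, $\ell_j$ depends only on $F_j(u)$. We claim that for each $j$
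\begin{equation}\label{dich}
\text{either}\quad 2^{\ell_j}N_{>j}\le2^{-cs^2/2}z\quad\text{or}\quad 2^{\ell_j}\le2^{2m+2}|W'\cap F_j(u)|,
\end{equation}
and that the first alternative holds when $j=d'$.

Let $\ell^*=\ell_j+c(\log N_{\le j}-\ell_j)\ge\ell_j$. Suppose first that $\ell^*+\log N_{>j}<\log z$. Then $\log N_{\le j}-\ell_j\ge s^2/2$ by \eqref{room}. Hence $\ell_j\le\ell^*-cs^2/2$, and the first alternative holds.

Suppose instead that $\ell^*+\log N_{>j}\ge\log z$. Put
\[
h=\min\{\ell^*,\log z-\tfrac12\log d\},\qquad h'=\lfloor\log z-\tfrac12\log d-h\rfloor,
\]
so that $0\le h'\le\log N_{>j}$. Lemma~\ref{pairing} gives a pairing for $u_{\le j}$ and $r_{\le j}$ of length $h$ and size at least $2^{h-2m}$. If at least half of its first entries were at distance more than $g$ from $u_{\le j}$, we would have $|\Gamma_{\le j}(r,h-g)|\ge2^{h-2m-1}$. Then \eqref{growth} would give
\[
|\Gamma_A(r,h-g+h')|\ge2^{h+h'-2m-1}\ge z/d .
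\]
This implies $b\le\log z-\frac12\log d-g$, contrary to the definition of $g$.

So the ball of radius $g$ about $u$ in $F_j(u)$ has at least $2^{h-2m-1}$ vertices. As $u\notin U_j$, we get $|W'\cap F_j(u)|\ge2^{h-2m-2}$. But $|W'|\le z/d^{16}$ by \eqref{ratio}, so we must have $h=\ell^*<\log z$. This gives the second alternative. It also shows that $N_{>j}>1$, so $j\ne d'$, and the claim is proved.

Finally, consider the canonical tree from the support of $X$ to $r_A$. Its vertices of stage $j$ lie in the sets $F_j(u)$. There are at most $m$ in each, and their height is at most $\ell_j$. There are at most $N_{>j}$ such sets, and they are disjoint. By \eqref{dich} and \eqref{ratio}, and since $N_BN_I=2^{O(s)}$, the loss is at most
\[
dm\left(2^{-cs^2/2}z+2^{2m+2}|W'|\right)\le|X|/2 .
\]
We have $|X|\ge2^{-O(s)}z$, and $2^\ell\le2^{-cs^2/2}z$ by the case $j=d'$ of the claim. Corollary~\ref{collapse} therefore brings $2^{cs^2/2-O(s)}$ pebbles to a vertex that agrees with $r$ on $A$. That vertex is within distance $O(s)$ of $r$, so $C$ is $r$-solvable.
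\end{proof}

\section{The Product Conjecture in High Dimension}

We turn to configurations with many spare pebbles. The first lemma shows that these can be gathered on the target unless they are almost as far from it as possible.

\begin{lem}\label{conc}
Let $H$ be a product of at least $d/2$ graphs $G_i$, and let $P=\prod p_i$, where $\max\{|G_i|,2^{\diam G_i}\}\le p_i\le2^m$. Let $s^4\le\sigma\le s^{30}$. Suppose that a configuration with $z$ empty vertices has at least $\max\{z/\sqrt s,\,2^{-2s^2}P\}$ spare pebbles within distance $\log P-\sigma$ of $r$. Then greedy moves can bring at least $2^{\sigma/2}$ pebbles to $r$.
\end{lem}

\begin{proof}
Discard all other spare pebbles, and let $E$ be the number that remain. Choose $\varepsilon=\varepsilon(m)>0$ so small that the vertices differing from $r$ in fewer than $\varepsilon d$ coordinates number at most $2^{d/10}$ and lie within distance $d/10$ of $r$. Suppose that they hold $E/2$ spare pebbles. Since $P\ge2^{d/2}$, the largest of these piles can then send $2^{d/4}\ge2^{\sigma/2}$ pebbles to $r$.

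Otherwise, choose $k=3s^2$ disjoint $s$-sets $I_1,\dots,I_k$ of coordinates uniformly at random. Consider a vertex differing from $r$ in at least $\varepsilon d$ coordinates. By Hoeffding's inequality for sampling without replacement~\cite{Hoef}, it differs from $r$ in at least $\varepsilon s/2$ coordinates of every $I_j$ with probability at least $1-ke^{-\varepsilon^2s/2}=1-o(1)$. Fix a choice for which $E/3$ spare pebbles have this property, and discard the rest.

Let $I=\bigcup I_j$, let $A$ be its complement, and write $P=P_IP_A$ accordingly. Apply Lemma~\ref{boost} to greedy moves, with $\mu(v)=\mathbf 1[v\text{ is empty}]+E/|H|$, $\rho=1/(6\sqrt s)$ and $t=\varepsilon s/2$. We obtain a copy of $G_A$ on which the number of spare pebbles is at least
\[
\frac{2^{3s^2}}{6\sqrt s}\cdot\frac E{N_I}\ge\frac{2^{s^2}}{6\sqrt s}P_A\ge(dm+1)P_A .
\]
Their $A$-coordinates are within distance $\log P-\sigma$ of $r_A$.

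A canonical tree in $G_A$ has at most $mN_{>i}$ vertices of stage $i$, each of height at most $\sum_{j\le i}\log p_j$. Its loss is therefore at most $dmP_A$. By Corollary~\ref{collapse}, we can bring $2^\sigma/P_I$ pebbles to a vertex within distance $\log P_I$ of $r$. Since $\log P_I=O(s^3)$, the result follows.
\end{proof}

The second lemma shows that a dense set of single pebbles makes the journey from the antipode much cheaper.

\begin{lem}\label{gain}
Let $H$ be a product of at least $2d/3$ graphs $G_i$, each satisfying $\beta(G_i)=2^{\dist(u_i,r_i)}$. Let $L=\dist(u,r)$, and let $Y$ be a set of at least $s^{-1/4}2^L$ vertices. Then one pebble on each vertex of $Y$, together with a further pile of $2^{L-s^6}$ pebbles on $u$, can bring $2^{s^5}$ pebbles to $r$.
\end{lem}

\begin{proof}
By Lemma~\ref{ball}, we have $\dist(u,v)+\dist(v,r)=L$ for all $v$, and $Y$ has density $\delta=|Y|/|H|\ge s^{-1/4}$.

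Let $T=s^8$. Choose disjoint sets $I_1,\dots,I_T$ of $s^{20}$ coordinates each, with union $B$ and complement $A$. Fix a neighbour $r_j'$ of each $r_j$. An \emph{$i$-child} of $v$ is obtained by changing one coordinate $j\in I_i$ from $r_j$ to $r_j'$. It is one step closer to $u$ than $v$ is.

Define functions $\phi_T,\dots,\phi_0$ with values in $\{0,\dots,T\}$ as follows. Put $\phi_T=0$. Given $\phi_i$, put $f_i=\phi_i+\mathbf 1_Y$. Let $\phi_{i-1}(v)$ be the second largest value of $f_i$ among the $i$-children of $v$, counted with multiplicity, or $0$ if there are fewer than two such children.

\smallskip
We first show that $\phi_i$ measures a discount. For $p\in\{1,2\}$, we claim that $p$ new pebbles can be produced on $v$ from at most $p\,2^{\dist(u,v)-\phi_i(v)}$ pebbles of the pile. The only other pebbles used are pebbles of $Y$ on vertices $v'\ne v$ that agree with $v$ outside $I_{i+1}\cup\dots\cup I_T$.

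If $\phi_i(v)=0$, send the pebbles directly from $u$. Otherwise, choose $p$ distinct $(i+1)$-children $v'$ with $f_{i+1}(v')\ge\phi_i(v)$. By downward induction on $i$, we can produce $2-\mathbf 1_Y(v')$ new pebbles on $v'$ at a cost of at most
\[
(2-\mathbf 1_Y(v'))\,2^{\dist(u,v)-1-\phi_{i+1}(v')}=2^{\dist(u,v)-f_{i+1}(v')}.
\]
Each chosen child then has two pebbles, and sends one to $v$. Distinct children differ on $I_{i+1}$, so they use disjoint parts of $Y$. This proves the claim.

\smallskip
We next show that $\phi_0$ is often large. Let $v$ be a uniformly random vertex. Let $a(v)$ and $a'(v)$ count the coordinates $j\in I_i$ with $v_j=r_j$ and with $v_j=r_j'$, respectively. These have the same mean $\bar a\ge s^{20}/m$, and each has variance at most $\bar a$. The sum of $f_i$ over the $i$-children of $v$ is at most $T+a(v)\phi_{i-1}(v)$. By double counting, its expectation is $\E[a'f_i]$. Hence
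\[
\bar a\,\E f_i-T\sqrt{\bar a}\le\E[a'f_i]\le T+\E[a\phi_{i-1}]\le T+\bar a\,\E\phi_{i-1}+T\sqrt{\bar a}.
\]
It follows that $\E\phi_{i-1}\ge\E\phi_i+\delta-O(s^{-2})\ge\E\phi_i+\delta/2$, and so $\E\phi_0\ge\delta T/2$. Thus at least a $\delta/4$ fraction of all vertices have $\phi_0\ge\delta T/4\ge s^7$.

Let $P_A=2^{\dist(u_A,r_A)}$, and note that $N_B\le2^L/P_A$. Some $B$-layer therefore contains a set $S$ of at least $|Y|/4N_B\ge P_A/4s^{1/4}$ vertices with $\phi_0\ge s^7$.

\smallskip
Imagine two pebbles on each vertex of $S$. At most $(dm)^{s^{30}}\le P_A/d$ vertices of this layer have $\dist(v_A,u_A)<s^{30}$. So Lemma~\ref{conc} applies in the layer, with $p_i=\beta(G_i)$ and $\sigma=s^{30}$. The remaining distance to $r$ is $O(s^{28})$, so greedy moves bring $2^{s^5}$ pebbles to $r$.

By \eqref{kraft}, these are made from an imaginary configuration $X\le2\cdot\mathbf 1_S$ with $\sum_vX(v)2^{\dist(u,v)}=2^{L+s^5}$. By the claim, we can produce $X$ from at most $2^{L+s^5-s^7}\le2^{L-s^6}$ pebbles of the pile. Distinct vertices of $S$ differ on $A$, so they use disjoint parts of $Y$.
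\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
The second inequality is part of Lemma~\ref{ball}. For the first, let $G=G_1\cp\cdots\cp G_d$, $N=|G|$ and $P=\prod\beta(G_i)\ge N$. Suppose that $|C|=P$ and that $C$ is not $r$-solvable. Let $z$ and $\omega$ be the numbers of empty and occupied vertices, and let $E=e(C)$. Then
\[
E=P-\omega=P-N+z\ge z .
\]
If some factor is not thick, then $P\ge(1+1/m)N$, and so $E\ge P/(m+1)$. If every factor is thick, then $E=z>2^{-s^2}P$ by Proposition~\ref{few}. In both cases $E\ge2^{-s^2}P$.

Call $v$ \emph{remote} if $\dist(v,r)>\log P-s^4$. By Lemma~\ref{conc} with $p_i=\beta(G_i)$, fewer than $E/\sqrt s$ spare pebbles lie on vertices that are not remote. In particular, remote vertices exist.

Let $J$ be the set of coordinates $i$ for which some $u_i$ satisfies $\beta(G_i)=2^{\dist(u_i,r_i)}$. This $u_i$ is unique by Lemma~\ref{ball}. For $i\notin J$ put $u_i=r_i$. Unless $i\in J$ and $v_i=u_i$, we have
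\begin{equation}\label{gap}
\beta(G_i)\ge(1+2^{-m})\,2^{\dist(v_i,r_i)} .
\end{equation}
It follows that only $O(s^4)$ coordinates lie outside $J$, and that each remote vertex differs from $u$ in $O(s^4)$ coordinates. Hence there are at most $2^{s^5}$ remote vertices.

\medskip\noindent\emph{Case 1: $\omega\ge s^{-1/4}P$.}
Put $P_J=\prod_{i\in J}\beta(G_i)$. Some copy of $G_J$ contains at least $\omega N_J/N\ge s^{-1/4}P_J$ occupied vertices. Some remote vertex holds at least $2^{-s^5-1}E$ spare pebbles, and it is within distance $O(s^4)$ of the vertex $u_J$ of this copy. We can therefore move a pile of $2^{-s^6}P_J$ pebbles to that vertex, using only spare pebbles. Lemma~\ref{gain} now brings $2^{s^5}$ pebbles to within distance $O(s^4)$ of $r$, a contradiction.

\medskip\noindent\emph{Case 2: $\omega<s^{-1/4}P$.}
Let $f$ be the number of pebbles on vertices that are not remote, so that $f\le\omega+E/\sqrt s=o(P)$. Let $\nu$ be the number of pebbles on remote vertices other than $u$.

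The set $J$ contains at least $s^{90}$ disjoint blocks of $s^6$ coordinates, and each remote vertex differs from $u$ on only $O(s^4)$ of them. So there is a block $B$ on which all but $\nu/s$ of these $\nu$ pebbles agree with $u$. Let $U$ be the set of remote vertices with $v_B=u_B$. Let $r'$ agree with $u$ on $B$ and with $r$ elsewhere, and put $\lambda=\dist(r',r)\ge s^6$.

The tree $\T=\T(U,r')$ has at most $dm2^{s^5}=o(2^\lambda)$ vertices. Put
\[
\Phi=\sum_{v\in U}C(v)2^{-\dist(v,r)} .
\]
Lemma~\ref{wfl}, with $w(v)=2^{-\dist(v,r')}$, brings at least $2^\lambda\Phi-|\T|$ pebbles to $r'$. Since $C$ is not $r$-solvable, we have $\Phi\le1+o(1)$.

The set $U$ holds $(1-o(1))P$ pebbles. If some coordinate lay outside $J$, then \eqref{gap} would give $\Phi\ge1+2^{-m}-o(1)$. So $J$ contains every coordinate. Writing $L=\dist(u,r)$, we have $P=2^L$ and
\[
\dist(u,v)+\dist(v,r)=L\qquad\text{for every }v.
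\]
Now $C(u)=P-f-\nu$, and hence
\[
P\Phi\ge C(u)+2(1-1/s)\nu\ge P-f+\nu/2 .
\]
It follows that $\nu=o(P)$ and $C(u)=(1-o(1))P$.

Suppose first that $\nu\ge2f$, so that $\Phi\ge1$. Ignore all pebbles outside $U$, and process the vertices of $\T$ other than $u$ and $r'$, starting from the leaves. If the current vertex holds an odd number of pebbles, first send it one more from $u$. Then move all of its pebbles to its parent. This draws at most $|\T|2^{L-\lambda}=o(P)$ pebbles from $u$, so it can be carried out. It also preserves the total weight $\sum_vC(v)2^{-\dist(v,r)}$ of the pebbles in play. At the end, only $u$ and $r'$ hold pebbles. Sending what we can from $u$ leaves $\lfloor2^\lambda\Phi\rfloor\ge2^\lambda$ pebbles on $r'$, a contradiction.

Suppose finally that $\nu<2f$, so that $f>0$ and $C(u)>P-3f$. Let $\kappa=\lfloor P/3f\rfloor\ge2$. Imagine the configuration with $\kappa C(v)$ pebbles on each vertex $v$ that is not remote, and none elsewhere. It has at least $\kappa f/2\ge P/12$ spare pebbles, so Lemma~\ref{conc} shows that it reaches $r$ by greedy moves. By \eqref{kraft}, it contains an $r$-solvable configuration $X$ with $\sum_vX(v)2^{\dist(u,v)}=P$.

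At each vertex $v$, the configuration $C$ already provides at least $X(v)/\kappa$ of the pebbles of $X$. The missing pebbles can be sent from $u$ at a total cost of at most
\[
(1-1/\kappa)P\le P-3f<C(u).
\]
So $C$ is $r$-solvable, and this contradiction completes the proof.
\end{proof}

\section{The Pebbling Number of Powers}

It remains to deduce our result on powers of a single graph.

\begin{proof}[Proof of Theorem~\ref{powers}]
Let $p=\max\{n,2^D\}$ and $P=p^d$, so that $\pi(G^d)\ge P$. We use Lemma~\ref{conc} with $m=n$, $p_i=p$ and $\sigma=s^4$.

If $n>2^D$, then every vertex is within distance $\log P-s^4$ of $r$. A configuration of at least $(1+s^{-1/2})P$ pebbles has at least $P/\sqrt s$ spare pebbles, and so it is $r$-solvable. This proves (1).

If $n\le2^D$, take a configuration of $(2n^2+6)P$ pebbles. By Lemma~\ref{conc}, we may assume that $(2n^2+4)P$ spare pebbles are at distance more than $Dd-s^4$ from $r$. Each has $\dist(v_i,r_i)=D$ in all but $s^4$ coordinates. By averaging, there is a block of $s$ coordinates throughout which half of them have $\dist(v_i,r_i)=D$. Put this block last. The canonical tree from these pebbles to $r$ then has loss at most
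\[
\sum_{i=1}^d2^{Di}\,n^{d-i+1}(1-1/n)^{\min\{d-i,s\}}\le(n^2+1)P .
\]
Corollary~\ref{collapse} shows that the configuration is $r$-solvable. Hence $\pi(G^d)=\Theta(P)$.

For (2), note that the condition on shortest paths holds for $G$ if and only if it holds for $G^d$. If $\pi(G^d)=2^{Dd}$, then $\beta(G^d)=2^{Dd}$, and the condition follows from Lemma~\ref{ball}.

Conversely, suppose that the condition holds and that $n<2^D$. In $G^k$, the sets $Y(u,r,a)$ are empty whenever $\dist(u,r)=Dk$. All other pairs contribute at most $2^{Dk-1}+n^k$ to the maximum defining $\beta(G^k)$. So there is a $k_0$ with $\beta(G^k)=2^{Dk}$ for all $k\ge k_0$. Every high power of $G$ is a product of many copies of $G^{k_0}$ and $G^{k_0+1}$, and Theorem~\ref{main} gives $\pi(G^d)\le2^{Dd}$.
\end{proof}

The hypothesis $n>2^D$ in (1) cannot be weakened to $n\ge2^D$. The star $K_{1,3}$ has $n=2^D=4$. Let $u$ and $r$ be vertices of $K_{1,3}^d$ that are distinct leaves in every coordinate. Almost every vertex is at distance about $5d/4$ from both, and so lies in $Y(u,r,d)$. Lemma~\ref{ball} then gives $\pi(K_{1,3}^d)\ge(2-o(1))4^d$.

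\end{document}
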